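\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\THH}{THH}

\begin{document}
\title[Positivity in Hochschild (co)homology]{Positivity in the Hochschild (co)homology of periodic algebras and of algebras with finitely generated cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
We prove that, in characteristic zero, the non-nilpotent part of the Hochschild cohomology ring controls the internal degrees of all of Hochschild homology. For self-injective algebras it controls those of Hochschild cohomology as well. The result holds for arbitrary $\Z$-gradings, on every twisted periodic algebra and on every algebra satisfying the finite generation condition (Fg).

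The model is the preprojective algebra of a Dynkin quiver, whose cohomology ring was determined by Erdmann and Snashall \cite{ES} in type $A$ and by Eu \cite{Eu}, following \cite{EE}, in types $D$ and $E$. There the cohomology lies in internal degrees at most the socle degree $h-2$, and $HH^1$ consists of an Euler class and a nilpotent ideal. The degree bound is easy in that case, because every arrow has positive degree. For a grading with both signs the Hochschild complex is usually unbounded in both directions, and no bound is visible.

We show that the bound survives, provided the cohomology operators have the correct sign. In terms of a torus $T$ acting on $A$, the weights of $HH_*(A)$ lie in a convex cone read off from $HH^*(A)$ modulo nilpotents, or from the periodicity. So a torus which acts trivially on the reduced cohomology ring of a self-injective (Fg) algebra acts trivially on the whole ring. Another consequence is that $HH^1$ of any twisted periodic algebra has the shape found in \cite{Eu}.

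For algebras of finite global dimension our hypothesis is always satisfied, and we recover in characteristic zero Keller's computation of $HH_*$ \cite{Ke} and the no loops theorem of Lenzing and Igusa \cite{Le,Ig}. Solvability of $HH^1$ was studied for tame algebras in \cite{ER,RSS}, by arguments with quivers. We put no restriction on the representation type.

The proof reduces modulo a large prime $p$, multiplies a given degree by $p$, and compares the result with an a priori bound. This strategy comes from Raynaud's proof of Kodaira vanishing \cite{DI}. Multiplication by $p$ is provided by a Smith type equality for cyclic tensor powers of a bimodule. Such statements go back to Kaledin \cite{Ka} and Lipshitz--Treumann \cite{LT}, and were derived from the Tate diagonal by Mathew \cite{Ma} and Lawson \cite{La}. Our algebras are not homologically smooth. We therefore prove a version in which smoothness is replaced by perfectness of the coefficients, and apply it to perfect approximations of the diagonal bimodule.

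Twisted periodic algebras need not be periodic \cite{En}. We do not decide whether the symmetric ones are, nor the related question on twisted fractionally Calabi--Yau algebras in \cite{HI,CDIM}. Our results do not depend on the answer.

Section \ref{results} contains the statements. Sections \ref{basic} and \ref{smith} provide the tools, Sections \ref{bounds}--\ref{tori} the proofs, and Section \ref{examples} some examples.

\section{Preliminaries}

\subsection{Graded algebras}
Let $k$ be an algebraically closed field of characteristic zero. Throughout, $A$ is a basic connected finite dimensional $k$-algebra with radical $J$, and $A^e=A\otimes A^{op}$. A \emph{grading} is any algebra grading $A=\bigoplus_{j\in\Z}A_j$.

We use the following facts from \cite{GG}. There is a complete set $e_1,\dots,e_r$ of primitive orthogonal idempotents of degree $0$, which we fix. Minimal graded projective resolutions remain minimal when the grading is forgotten. Two indecomposable graded modules which are isomorphic as ungraded modules differ by a shift.

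We write $M\sh{w}_j=M_{j-w}$, and $\min M$ for the lowest degree occurring in $M$. The graded dual is $DM$. Complexes are indexed homologically, and $[1]$ raises the homological degree. Tensor products of complexes over $A$ are derived. A complex of bimodules is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated graded projective $A^e$-modules. An object is \emph{built from} a class of objects if it is obtained from them by finitely many extensions.

The spaces $HH_m(A,M)$ and $HH^m(A)$ carry an internal degree, written as a subscript. There is a graded isomorphism
\begin{equation}\label{dual}
HH^m(A)\cong D\,HH_m(A,DA).
\end{equation}

\subsection{The socle degree}
If $A$ is self-injective, let $a_i$ be the degree of the socle of $e_iA$. There is a permutation $\pi$ such that
\begin{equation}\label{nak}
DA\otimes_AAe_i=D(e_iA)\cong Ae_{\pi(i)}\sh{-a_i}.
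\end{equation}
The \emph{socle degree} of $A$ is the mean $a=\frac1r\sum_ia_i$.

\subsection{Two finiteness conditions}
The algebra $A$ satisfies (Fg) if $HH^*(A)$ is Noetherian and $\Ext^*_A(A/J,A/J)$ is finitely generated over it \cite{EHSST}. We write $\mathcal N$ for the ideal of nilpotent elements of $HH^*(A)$.

For an automorphism $g$, let $A_g$ be the bimodule $A$ with the right action twisted by $g$. The algebra is \emph{twisted periodic} if $\Omega^n_{A^e}A\cong A_g$ for some $n\geq1$ and some $g$. This holds exactly when all simple modules are periodic, and it forces $A$ to be self-injective \cite{GSS}. We take $n$ such that $g$ fixes the isomorphism class of each simple module. For any grading there is then an integer $w$ with $\Omega^nS\cong S\sh{w}$ for all graded simple modules $S$ (see Proposition \ref{hyp}). We call $w$ the \emph{period degree}.

\subsection{Asymptotically positive gradings}
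A graded bimodule is \emph{elementary of weight $w$} if it is isomorphic to $A_g\sh{w}$, where $g$ preserves degrees and fixes every $e_i$. A tensor product of elementary bimodules is elementary, and the weights add.

\begin{definition}\label{def}
A grading is \emph{asymptotically non-negative} if the bounded derived category of graded bimodules contains a triangle
\begin{equation}\label{tri}
Y\longrightarrow A\longrightarrow Z\longrightarrow Y[1]
\end{equation}
in which $Y$ is perfect and $Z$ is built from objects $L[n]$, with $n\geq1$ and $L$ elementary of weight $\geq0$. It is \emph{asymptotically positive} if all these weights can be taken $>0$.
\end{definition}

By Proposition \ref{hyp}, a grading is asymptotically non-negative in the following two cases:
\begin{itemize}
\item $A$ is twisted periodic and $w\geq0$;
\item $A$ satisfies (Fg), and every homogeneous non-nilpotent class in $HH^{>0}(A)$ has internal degree $\leq0$.
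\end{itemize}
It is asymptotically positive if the inequalities are strict.

\section{Results}\label{results}

\begin{theorem}\label{main}
Let $A$ have an asymptotically non-negative grading.
\begin{enumerate}
\item $HH_*(A)_j=0$ for all $j<0$.
\item If $A$ is self-injective, then $HH^*(A)_j=0$ for all $j>a$. In particular $a\geq0$.
\item If the grading is asymptotically positive, then the classes of $e_1,\dots,e_r$ in $HH_0(A)$ form a basis of $HH_*(A)_0$. If moreover $A\neq k$ is symmetric, then $a>0$.
\end{enumerate}
\end{theorem}

Now let a torus $T$ with character lattice $X$ act on $A$. The socle degree becomes an element $a\in X\otimes\mathbb Q$, and the period degree an element $w\in X$. Define a convex cone $\sigma\subset X\otimes\mathbb R$ as follows. If $A$ satisfies (Fg), it is generated by the negatives of the weights of $T$ on $HH^*(A)/\mathcal N$. If $A$ is twisted periodic, it is generated by $w$. If both conditions hold, either choice is allowed.

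\begin{theorem}\label{cone}
Let $A$ satisfy (Fg) or be twisted periodic.
\begin{enumerate}
\item All weights of $T$ on $HH_*(A)$ lie in $\sigma$.
\item If $A$ is self-injective, then $a\in\sigma$, and all weights of $T$ on $HH^*(A)$ lie in $a-\sigma$.
\item If $A$ is self-injective and $\sigma=0$, then $T$ acts trivially on $HH_*(A)$ and on $HH^*(A)$.
\end{enumerate}
\end{theorem}

Call a Lie ideal of $HH^1(A)$ \emph{strongly nilpotent} if each of its elements acts nilpotently on every $HH^m(A)$ and every $HH_m(A)$. By Engel's theorem such an ideal is a nilpotent Lie algebra.

\begin{theorem}\label{lie}
\leavevmode
\begin{enumerate}
\item If $A$ is self-injective and satisfies (Fg), then
\[\{x\in HH^1(A)\mid [x,HH^*(A)]\subset\mathcal N\}\]
is a strongly nilpotent ideal.
\item If $A$ is twisted periodic, then $HH^1(A)$ has a strongly nilpotent ideal of codimension at most one.
\end{enumerate}
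\end{theorem}

\begin{corollary}\label{loops}
For an asymptotically non-negative (resp.\ positive) grading, all loops in the quiver of $A$ have non-negative (resp.\ positive) degree. In particular, a local twisted periodic algebra has at most one non-trivial grading up to automorphisms and rescaling, and this grading can be scaled so that $J$ lies in positive degrees.
\end{corollary}

\section{Some basic facts about graded bimodules}\label{basic}

\subsection{Invertible bimodules}

\begin{lemma}\label{inv}
Let $L$ be a graded invertible bimodule with $L\otimes_AAe_i\cong Ae_i\sh{d_i}$ for all $i$. Then all $d_i$ are equal to one integer $w$, and $L$ is elementary of weight $w$.
\end{lemma}
\begin{proof}
The equivalence $L\otimes_A-$ gives graded isomorphisms
\[\Hom_A(Ae_i,Ae_j)\cong\Hom_A(Ae_i\sh{d_i},Ae_j\sh{d_j}).\]
A non-zero finite dimensional graded space is not isomorphic to a proper shift of itself. So $d_i=d_j$ whenever $e_iAe_j\neq0$, and connectedness gives the first claim. The isomorphisms $Ae_i\sh{w}\cong Le_i$ add up to an isomorphism $A\sh w\cong L$ of left modules. Under it, the right action is given by a degree preserving automorphism which fixes each $e_i$.
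\end{proof}

Let $A$ be self-injective, and let $\ell$ be the order of $\pi$. Lemma \ref{inv}, applied to $(DA)^{\otimes_A\ell}$, shows that $\sum_{q<\ell}a_{\pi^q(i)}$ is independent of $i$. Averaging over $i$ shows that it equals $\ell a$. Hence there is a constant $c'\geq 0$ with
\begin{equation}\label{mean}
a_i+a_{\pi(i)}+\dots+a_{\pi^{p-1}(i)}\leq pa+c'\qquad\text{for all $i$ and all $p\geq1$.}
\end{equation}

\subsection{Construction of the triangle}

\begin{proposition}\label{hyp}
\leavevmode
\begin{enumerate}
\item If $A$ is twisted periodic, then the period degree $w$ is well defined. The grading is asymptotically non-negative if $w\geq0$, and asymptotically positive if $w>0$.
\item Let $A$ satisfy (Fg). If all homogeneous non-nilpotent classes in $HH^{>0}(A)$ have degree $\leq0$ (resp.\ $<0$), then the grading is asymptotically non-negative (resp.\ positive).
\end{enumerate}
\end{proposition}
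\begin{proof}
(1) Let $P_\bullet$ be the minimal graded bimodule resolution of $A$. By Lemma \ref{inv}, $L=\Omega^n_{A^e}A$ is elementary of some weight $w$. Since $P_\bullet\otimes_AS$ is the minimal resolution of a simple module $S$, we get $\Omega^nS=L\otimes_AS\cong S\sh w$. Take $Y=(P_{n-1}\to\dots\to P_0)$ and $Z=L[n]$.

(2) The algebra $HH^*(A)$ has finitely many generators which are homogeneous for both gradings. Let $t_1,\dots,t_m$ be those which are non-nilpotent and of positive cohomological degree. Then $HH^*(A)$ is finite over $k[t_1,\dots,t_m]$. Regard $t_i$ as a morphism $A\to A\sh{w_i}[n_i]$, so that $w_i$ is minus its internal degree. Let $K_i$ be its fiber, and put $Y=K_1\otimes_A\dots\otimes_AK_m$. The cone of $Y\to A$ is built from the objects
\[K_1\otimes_A\dots\otimes_AK_{i-1}\otimes_AA\sh{w_i}[n_i],\]
and $K_i$ is built from $A$ and $A\sh{w_i}[n_i-1]$. So the cone has the required form.

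A simple bimodule has the form $U=\Hom_k(S,S')$ with $S,S'$ simple, and $\Ext^*_{A^e}(A,U)=\Ext^*_A(S,S')$. Hence $\Ext^*_{A^e}(Y,U)$ is finitely generated over $k[t_1,\dots,t_m]$. It is killed by a power of each $t_i$, so it is finite dimensional. Thus $Y$ is perfect.
\end{proof}

From now on, until the end of Section \ref{zero}, we fix a triangle (\ref{tri}).

\begin{lemma}\label{deep}
For each $s\geq1$ there is a triangle $Y_s\to A\to Z_s\to Y_s[1]$ with the following properties.
\begin{enumerate}
\item $Y_s$ is a bounded complex of finitely generated graded projective bimodules in homological degrees $\geq0$.
\item $Z_s$ is built from objects $L[n]$ with $n\geq s$ and $L$ elementary of weight $\geq0$. In the asymptotically positive case the weights are $\geq s$.
\item $Y_s$ is built from shifts of elementary bimodules of weight $\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z_s=Z^{\otimes_As}$, and let $Y_s$ be the fiber of $A\to Z\to Z^{\otimes_A2}\to\dots\to Z_s$. Then (2) and (3) are clear. The fibers $Y\otimes_AZ^{\otimes_Aq}$ of the individual maps are perfect, hence so is $Y_s$. It has no homology in negative degrees, which gives (1).
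\end{proof}

\subsection{An a priori bound}
Represent $Y$ by a bounded complex whose terms are summands of finite sums of bimodules $A^e\sh d$. Let $c$ be the smallest $d$ which occurs. The next lemma holds over any field over which the triangle (\ref{tri}) is given, with the same constant $c$.

\begin{lemma}\label{apriori}
For every finite dimensional graded bimodule $M$, the space $HH_*(A,M)$ lies in degrees $\geq c+\min M$.
\end{lemma}
\begin{proof}
We prove this for $HH_m$ by induction on $m$, for all $M$ simultaneously. Consider the exact sequence
\[HH_m(A,Y\otimes_AM)\to HH_m(A,M)\to HH_m(A,Z\otimes_AM).\]
The left term is computed by a complex whose terms are summands of sums of spaces $M\sh d$ with $d\geq c$. The right term is filtered by subquotients of spaces $HH_{m-n}(A,L\otimes_AM)$, with $n\geq1$ and $L$ elementary of weight $\geq0$. Since $\min(L\otimes_AM)\geq\min M$, the induction hypothesis applies to these.
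\end{proof}

\subsection{Reduction modulo $p$}\label{spread}
A triangle in the bounded derived category is described by finitely many bounded complexes of finite dimensional bimodules, chain maps and quasi-isomorphisms. Projectivity of a bimodule is witnessed by a split embedding into a free one. So, for fixed $s$, the algebra $A$ with its idempotents, the triangle (\ref{tri}), the data of Lemma \ref{deep} and, if $A$ is self-injective, the isomorphisms (\ref{nak}) are defined over a finitely generated subring $R\subset k$.

After inverting an element of $R$, we may assume that $R$ is smooth over $\Z$ and that all modules involved, and their homology, are free over $R$. Then the data keep their properties after any base change. We can also arrange that the homology of finitely many further bounded complexes of finite rank is free.

For almost every prime $p$, the ring $R$ has a finite residue field $\kappa$ of characteristic $p$. By smoothness, $R\to\kappa$ lifts to a map from $R$ to the Witt vectors $W(\kappa)$. We denote base change by a subscript.

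\section{Cyclic tensor powers in characteristic $p$}\label{smith}

Let $p$ be an odd prime, $\kappa$ a finite field of characteristic $p$, and $W=W(\kappa)$. Let $B$ be a graded $W$-algebra which is free of finite rank, and put $B^e=B\otimes_WB^{op}$. For a complex $M$ of graded bimodules which are free over $W$, let $K_p(M)$ be the realization of the simplicial complex of $\kappa$-vector spaces
\[[n]\longmapsto(M_\kappa\otimes B_\kappa^{\otimes n})^{\otimes p}.\]
Here the $p$ blocks are arranged in a circle, and the face maps multiply neighbouring factors as in the Hochschild complex. The cyclic group $C_p$ permutes the blocks. The homology of $K_p(M)$ is $HH_*(B_\kappa,M_\kappa^{\otimes p})$, the tensor power being taken over $B_\kappa$. We write $(-)^{tC_p}$ for the Tate construction.

We use one input from homotopy theory. For a ring spectrum $B$ and a bimodule $M$ there is a map
\begin{equation}\label{frob}
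\varphi:\THH(B,M)\longrightarrow\THH(B,M^{\otimes_Bp})^{tC_p},
\end{equation}
natural in $M$. It is induced by the Tate diagonals of the terms of the cyclic bar construction (\cite[Theorem D]{KMN}; see also \cite{La} and \cite[Chapter III]{NS}). In particular, it sends the class of $m\in\pi_0M$ to the class of $m^{\otimes p}$.

\begin{proposition}\label{eq}
Let $M$ be a complex of finitely generated graded projective $B^e$-modules in homological degrees $0,\dots,N$, where $N\leq2p-3$. For every $j\in\Z$ there is an isomorphism of $\F_p$-vector spaces
\[\pi_0\bigl((K_p(M)_{pj})^{tC_p}\bigr)\cong\bigoplus_{m}HH_m(B_\kappa,M_\kappa)_j.\]
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the category of finitely generated graded projective $B^e$-modules with maps of degree $0$. Let $\mathcal K$ be the stable $\infty$-category of bounded complexes over $\mathcal P$. Restriction identifies exact functors $\mathcal K\to D(\F_p)$ with additive functors $\mathcal P\to D(\F_p)$ \cite[\S7.4]{BCKW}. We truncate such functors by truncating their values on $\mathcal P$.

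\emph{Step 1: three functors.} Put
\[V(M)=M_\kappa\otimes_{B_\kappa^e}B_\kappa,\quad H(M)=\THH(B,M)\otimes_{\mathbb S}\F_p,\quad G(M)=(K_p(M)_{pj})^{tC_p}.\]
The functors $V$ and $H$ are exact, and $V(M)$ computes $HH_*(B_\kappa,M_\kappa)$. The functor $G$ is exact too. Indeed, a termwise split exact sequence $M'\to M\to M''$ gives a $C_p$-stable finite filtration of $K_p(M)$. Its extreme subquotients are $K_p(M')$ and $K_p(M'')$. The others are induced from the trivial group, so their Tate construction vanishes.

Compose (\ref{frob}) with the equivariant map $\THH(B,M^{\otimes_Bp})\to K_p(M)$ and with the projection to degree $pj$. Extending $\F_p$-linearly, we obtain a natural transformation $\psi:H\to G$.

\emph{Step 2: $\tau_{\leq q}H=V$ for $0\leq q\leq2p-3$.} The mod $p$ homology of the Eilenberg--MacLane spectrum $H\Z$ is $\F_p$ in degree $0$ and vanishes in degrees $1,\dots,2p-3$. Since $B$ and $M\in\mathcal P$ are torsion free, the maps $B\otimes_{\mathbb S}\F_p\to B_\kappa$ and $M\otimes_{\mathbb S}\F_p\to M_\kappa$ have $(2p-2)$-connective fibers. The same then holds for the induced map from $H(M)$ to the Hochschild complex of $(B_\kappa,M_\kappa)$ over $\F_p$. As $\kappa/\F_p$ is separable, $M_\kappa$ is projective over $B_\kappa\otimes_{\F_p}B_\kappa^{op}$. So that complex is $V(M)$, placed in homological degree $0$.

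\emph{Step 3: the homotopy of $G$ on $\mathcal P$.} Each $\pi_i(\F_p^{tC_p})$ is one dimensional. Choose a generator $x_i$; it acts on $G$. We claim that for $M\in\mathcal P$ and all $i$ the map
\[V(M)_j\subset\pi_0H(M)\xrightarrow{\ x_i\psi\ }\pi_iG(M)\]
is bijective. By naturality it is enough to take $M=B^e\sh d$. Then $V(M)=B_\kappa\sh d$, and $K_p(M)\simeq V(M)^{\otimes p}$ with the permutation action. Choose a homogeneous basis of $V(M)$. The group $C_p$ permutes the resulting basis of $V(M)^{\otimes p}$. Its fixed points in degree $pj$ are the tensors $v^{\otimes p}$ with $v$ of degree $j$, and the remaining orbits are free. The map sends $\sum\lambda_vv$ to $x_i\sum\lambda_v^p\,v^{\otimes p}$. It is bijective because $\kappa$ is perfect.

\emph{Step 4: splitting a range of degrees.} For $-N\leq i\leq0$ consider the composite
\[H[i]\xrightarrow{\ x_i\psi\ }G\longrightarrow\tau_{\leq0}G.\]
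It factors through $\tau_{\leq0}(H[i])=(\tau_{\leq-i}H)[i]$, which is $V[i]$ by Step 2. Restricting to the summand $V_j$ of internal degree $j$ and summing over $i$, we get a map $\bigoplus_{i=-N}^0V_j[i]\to\tau_{\leq0}G$. By Step 3 it induces an equivalence
\[\bigoplus_{i=-N}^0V_j[i]\simeq\tau_{\geq-N}\tau_{\leq0}G.\]

Finally let $M$ be as in the statement. Then $(\tau_{\geq1}G)(M)$ has homotopy only in degrees $\geq1$, and $(\tau_{\leq-N-1}G)(M)$ only in degrees $\leq-1$. Therefore
\[\pi_0G(M)=\pi_0(\tau_{\geq-N}\tau_{\leq0}G)(M)=\bigoplus_{i=-N}^0HH_{-i}(B_\kappa,M_\kappa)_j.\qedhere\]
\end{proof}

\section{The degree bounds}\label{bounds}

We prove parts (1) and (2) of Theorem \ref{main} together. For (1) put $E=A$ and $b=0$. For (2) put $E=DA$ and $b=a$. In view of (\ref{dual}), we have to show that
\[HH_m(A,E)_j\neq0\quad\Longrightarrow\quad j\geq-b.\]
The inequality $a\geq0$ then follows, since $1\in HH^0(A)$ has degree $0$.

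Take $s\geq m+2$ and put $M=Y_s\otimes_AE$. Since $E$ is invertible, $M$ is a complex of finitely generated projective bimodules, say in homological degrees $0,\dots,N$. The complex $Z_s\otimes_AE$ has no homology below degree $s$. Hence
\[HH_m(A,M)_j=HH_m(A,E)_j\neq0.\]
Spread out as in \ref{spread}, including $M$ and the finite complex $M\otimes_{A^e}A$. For almost all $p$ we have $N\leq2p-3$ and $HH_m(A_\kappa,M_\kappa)_j\neq0$. Proposition \ref{eq}, applied to $B=A_{W(\kappa)}$, shows that the Tate construction of $K_p(M)_{pj}$ is non-zero. In particular
\begin{equation}\label{nonzero}
HH_*(A_\kappa,M_\kappa^{\otimes p})_{pj}\neq0.
\end{equation}

We now work over $\kappa$. By Lemma \ref{deep}(3), the complex $M^{\otimes p}$ is built from shifts of bimodules
\[Q=L_1\otimes_AE\otimes_AL_2\otimes_AE\otimes_A\dots\otimes_AL_p\otimes_AE,\]
where the $L_q$ are elementary of weight $\geq0$. An elementary bimodule of weight $w$ sends $Ae_i$ to $Ae_i\sh w$. Together with (\ref{nak}) and (\ref{mean}), this shows that $Q\otimes_AAe_i\cong Ae_{i'}\sh d$ for some $i'$ and some $d\geq-pb-c'$. (For $E=A$ take $c'=0$.) So $\min Q\geq-pb-c'+\min A$. Lemma \ref{apriori} and (\ref{nonzero}) give
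\[pj\geq-pb+c-c'+\min A.\]
The last three terms do not depend on $p$. Letting $p\to\infty$, we obtain $j\geq-b$. \qed

\section{Degree zero}\label{zero}

We prove Theorem \ref{main}(3). Assume that the grading is asymptotically positive, and put $d=\dim HH_*(A)_0$. The classes of the $e_i$ are independent in $HH_0(A/J)$, hence in $HH_0(A)$. So we must show that $d\leq r$.

\subsection{Replacing $A$ by a perfect complex}
Choose $s$ with $c+\min A+s>0$, and let $Y_s$ lie in homological degrees $0,\dots,N$. By Lemma \ref{apriori},
\begin{equation}\label{van}
HH_*(A,L)_0=0\quad\text{for every elementary $L$ of weight $\geq s$.}
\end{equation}
Hence $HH_*(A)_0=HH_*(A,Y_s)_0$. So $d$ is finite, and $HH_m(A)_0=0$ for $m>N$.

Spread out as in \ref{spread}, including the chain map $Y_s\to A$ and the complex $Y_s\otimes_{A^e}A$. Then (\ref{van}) and its consequences also hold over $\kappa$, with the same $d$ and $N$.

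The cone of $Y_s^{\otimes p}\to A$ is built from the complexes $Y_s^{\otimes q}\otimes_AZ_s$ with $q<p$. These are built from shifts of elementary bimodules of weight $\geq s$. By (\ref{van}), the $C_p$-equivariant map $K_p(Y_s)_0\to K_p(A)_0$ is a quasi-isomorphism. Proposition \ref{eq} with $j=0$ now gives, for almost all $p$,
\begin{equation}\label{tate}
d=\dim_\kappa\pi_0\bigl((K_p(A)_0)^{tC_p}\bigr).
\end{equation}

\subsection{Comparison with periodic cyclic homology}
Let $C$ be the part of internal degree $0$ of the normalized Hochschild complex of $A_R$. It is a mixed complex, with differentials $\mathsf b$ and $\mathsf B$, and we may assume that its terms are free of finite rank over $R$. Write $\operatorname{hp}(-)=\dim HP_0+\dim HP_1$ for a mixed complex over a field.

The simplicial object defining $K_p(A)$ is the $p$-fold edgewise subdivision of the cyclic bar construction. So $K_p(A)_0$ is $C_\kappa$, with $C_p$ acting through the circle. For a complex $U$ of $\kappa$-vector spaces with circle action we have
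\[U^{tC_p}\simeq U^{tS^1}/p\simeq U^{tS^1}\oplus U^{tS^1}[1]\]
by \cite[Lemma IV.4.12]{NS}, and $U^{tS^1}$ computes the periodic cyclic homology of the associated mixed complex \cite{Ho}. Thus (\ref{tate}) says that $d=\operatorname{hp}(C_\kappa)$.

Consider the quotient mixed complex $\overline C=C/(C_{>N}+\mathsf bC_{N+1})$, where the subscripts now denote homological degree. Its formation commutes with base change. The map $C\to\overline C$ is a quasi-isomorphism over $k$ and over $\kappa$, because the homology of $C$ vanishes above degree $N$ over both fields. Now $\overline C$ is a finitely generated $R$-module which does not depend on $p$. After inverting one more element of $R$, we therefore have $\operatorname{hp}(\overline C_\kappa)=\operatorname{hp}(\overline C_k)$. Hence $d=\operatorname{hp}(C_k)$.

In characteristic zero, periodic cyclic homology is invariant under nilpotent extensions \cite{Go}. So $HP_0(A)\oplus HP_1(A)$ has the same dimension $r$ as for $A/J=k^r$. Since $C_k$ is a direct summand of the mixed complex of $A$, we get $d\leq r$.

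\subsection{Symmetric algebras}
Let $A\neq k$ be symmetric. The bimodule $A$ is indecomposable, so the isomorphism $A\cong DA$ can be chosen homogeneous. Thus there is a homogeneous symmetrizing form $\lambda$. It is non-zero on each of the socles of the $e_iA$, so these all lie in degree $a$. Let $z$ span one of them. Then $\lambda(z)\neq0$, so the class of $z$ in $HH_0(A)_a$ is non-zero. As $z\in J$, this class is independent of the classes of the $e_i$. Hence $a\neq0$, and $a>0$ by part (2). \qed

\section{Torus actions and derivations}\label{tori}

\subsection{Proof of Theorem \ref{cone}}
The idempotents $e_i$ can be chosen $T$-invariant: apply \cite{GG} to a cocharacter with the same fixed subalgebra as $T$. Define $a$ as the mean of the weights of $T$ on the socles of the $e_iA$. Define $w$ as the weight of $\Omega^nS$, where $S$ is a simple module of weight $0$. A cocharacter $\xi$ of $T$ gives a grading with socle degree $\langle\xi,a\rangle$ and period degree $\langle\xi,w\rangle$.

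The cone $\sigma$ is rational polyhedral. In the (Fg) case this is because $HH^*(A)/\mathcal N$ is finitely generated. So $\sigma$ is cut out by the cocharacters $\xi$ which are non-negative on it. By Proposition \ref{hyp}, each such $\xi$ defines an asymptotically non-negative grading. Theorem \ref{main} now gives (1) and (2). If $\sigma=0$, then $a=0$ by (2), and (3) follows. \qed

\subsection{Proof of Theorem \ref{lie}}
Let $G$ be the identity component of $\Aut(A)$. Its Lie algebra is the algebra of derivations of $A$, which maps onto $HH^1(A)$. The group $G$ acts rationally on each $HH^m(A)$ and $HH_m(A)$. The differential of this action is the action of $HH^1(A)$, given on cohomology by the Gerstenhaber bracket.

Suppose that $G'$ is a closed connected normal subgroup of $G$, and that a maximal torus of $G'$ has $\sigma=0$. By Theorem \ref{cone}(3), the image of $G'$ in the general linear group of each $HH^m(A)$ and $HH_m(A)$ has trivial maximal torus, so it is unipotent. Thus the image of $\operatorname{Lie}G'$ in $HH^1(A)$ is a strongly nilpotent ideal. It remains to choose $G'$.

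For (1), take the identity component of the kernel of the action of $G$ on $HH^*(A)/\mathcal N$. In characteristic zero, its Lie algebra consists of all derivations which act trivially on this ring.

For (2), let $T$ be a maximal torus of $G$. Conjugate cocharacters define isomorphic graded algebras, which have the same period degree. So $w\in X$ is invariant under the Weyl group, and a positive multiple of $w$ extends to a character $\chi$ of $G$. Take for $G'$ the identity component of $\ker\chi$. It has codimension at most one, and $w$ vanishes on its maximal torus. \qed

\subsection{Proof of Corollary \ref{loops}}
The space $HH_0(A)$ maps onto
\[HH_0(A/J^2)=k^r\oplus\bigoplus_ie_i(J/J^2)e_i.\]
So the first statement follows from Theorem \ref{main}(1) and (3).

Let $A$ be local and twisted periodic. If a grading has $w=0$, we can apply the first statement to it and to its negative. Then $J/J^2$ lies in degree $0$, and the grading is trivial. So $\xi\mapsto\langle\xi,w\rangle$ is injective on the cocharacters of a maximal torus of $\Aut(A)$, and this torus has dimension at most one. All maximal tori are conjugate, which gives uniqueness. If $w>0$, then $J/J^2$, and hence $J$, lies in positive degrees. \qed

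\section{Examples}\label{examples}

\subsection{Preprojective algebras}
For a preprojective algebra of type $D$ or $E$ graded by path length, we have $n=6$, $w=2h$ and $a=h-2$. The bound in Theorem \ref{main}(2) is attained by the top degree of the center. In the notation of \cite{Eu}, the ideal of Theorem \ref{lie}(2) is spanned by the classes $\theta_k$ with $k>0$.

\subsection{A grading with both signs}
The algebras $\Lambda(q)$ of \cite{En} have arrows $\alpha_i,\beta_i:i\to i+1$ for $i\in\Z/3$. Besides monomial relations, they have relations which make $\alpha_i\alpha_{i+1}$ proportional to $\beta_i\alpha_{i+1}\beta_{i+2}\alpha_i\beta_{i+1}$, and the same with $\alpha$ and $\beta$ exchanged. So any choice of degrees with $\sum\deg\alpha_i=\sum\deg\beta_i=0$ is a grading.

Take $\deg\alpha_1=1$, $\deg\alpha_2=-1$, and all other degrees $0$. The cycles $\alpha_1\beta_2\alpha_3$ and $\beta_1\alpha_2\beta_3$ are non-zero and have degrees $1$ and $-1$. Hence every integer occurs as a degree in the Hochschild complex. The resolutions of the simple modules in \cite{En} show that $w=0$. By Theorem \ref{cone}, all of $HH_*(\Lambda(q))$ and $HH^*(\Lambda(q))$ lies in degree $0$. This holds for every $q$, including the values for which $\Lambda(q)$ is not periodic.

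\subsection{Necessity of the hypotheses}
The path algebra of the Kronecker quiver satisfies (Fg), with $HH^*/\mathcal N=k$ and $HH^1\cong\mathfrak{sl}_2$. So Theorem \ref{lie}(1) needs self-injectivity. In characteristic $p\geq3$, the periodic algebra $k[x]/(x^p)$ has the simple Witt algebra as its $HH^1$. So Theorem \ref{lie}(2) needs characteristic zero.

\end{document}
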